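\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmno}{Theorem}
\renewcommand{\thethmno}{\Alph{thmno}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}[1]{\lceil #1\rceil}
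\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}

\title[Hodge ideals of quasi-ordinary hypersurfaces]{Quasi-ordinary hypersurfaces, Hodge ideals and the Kashiwara--Malgrange filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$V$-filtration, Hodge ideals, higher multiplier ideals, quasi-ordinary singularities, plane curves, semi-roots}
\subjclass[2020]{32S25, 14F10, 14F18, 32S35}

\begin{document}

\begin{abstract}
We give generators in closed form for the Kashiwara--Malgrange filtration of a quasi-ordinary hypersurface germ, at every level of the Hodge filtration. The germ may be reducible, non-reduced and of any dimension, so all plane curves are included. The formula yields all the higher multiplier ideals and Hodge ideals. For an irreducible germ $f$, the generators which do not come from the multiplier ideal are derivatives of a single element $Pf^s$ with respect to the Puiseux coefficients, where $P$ is a monomial in the semi-roots. It follows that, in every dimension, the Hodge filtration is generated at level one, the roots of the Bernstein--Sato polynomial lie in $(-2,0)$, and $f^2$ belongs to the Jacobian ideal.
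\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\cO$ be the ring of germs of holomorphic functions at the origin of $\C^{d+1}$, let $\cD$ be the ring of germs of differential operators, and let $f\in\cO$ define a hypersurface. The \textit{Kashiwara--Malgrange filtration} of $f$ assigns to each rational number $\alpha>0$ a $\cD[s]$-submodule
\[
V^\alpha\subset \cO[1/f,s]\,f^s .
\]
Its graded pieces are the nearby cycles of $f$. The elements of degree at most $k$ in $s$ form the step $F_kV^\alpha$ of the \textit{Hodge filtration}. By periodicity it is enough to consider $\alpha\in(0,1]$.

The lowest step is a multiplier ideal. Budur and Saito \cite{BS} proved that $F_0V^\alpha=J_\alpha f^s$, where $J_\alpha=\mathcal J(f^{\alpha-\epsilon})$ for small $\epsilon>0$. The other steps give two refinements of $J_\alpha$. The coefficients of $s^k$ in $F_kV^\alpha$ define the \textit{higher}, or \textit{microlocal}, \textit{multiplier ideal} $\tilde I_k(\alpha)$ of Saito \cite{S16} and Schnell and Yang \cite{SY}. The values at $s=-\alpha$ define the \textit{Hodge ideal} $I_k(\alpha)$ of Musta\c t\u a and Popa \cite{MP19,MP20a}.

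\medskip

These ideals are much harder to compute than multiplier ideals. Formulas are known for normal crossings \cite{S90}, for weighted homogeneous isolated singularities and their deformations \cite{S09,Z,JKSY}, for determinants \cite{PR}, and for certain free or Euler homogeneous divisors \cite{CNS,BD}. There are also algorithms \cite{Bl,LP}, and descriptions by derived direct images \cite{MP19,CM,DY}. We know of no published formula for the plane branches with two Puiseux pairs.

In this paper we compute $F_kV^\alpha$, for all $k$ and $\alpha$, for every \textit{quasi-ordinary} (q.o.) hypersurface. These are the hypersurfaces with a finite projection to $\C^d$ which is unramified outside the coordinate hyperplanes. Every plane curve is one of them. The closest earlier result is due to Gonz\'alez P\'erez and Robredo Buces \cite{GR}. It concerns the level $k=0$: the multiplier ideals of an irreducible q.o.\ hypersurface are generated by explicit monomials in the coordinates and the semi-roots. For plane curves this level was treated in \cite{AAB,GGGR}.

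\medskip

Let us state the formula when $f\in\C\{x_1,\dots,x_d\}[y]$ is an irreducible q.o.\ polynomial. Let $\zeta$ be a Puiseux root of $f$, with characteristic exponents $\lambda_1<\dots<\lambda_g$ in $\Q^d$. Put $\lambda_0=0$ and
\[
M_j=\Z^d+\Z\lambda_1+\dots+\Z\lambda_j,\qquad n_j=[M_j:M_{j-1}],\qquad e_j=n_{j+1}\cdots n_g .
\]
For $i<g$, let $\tau_i$ be the series $\zeta$ without its terms of exponent $\geq\lambda_{i+1}$, and let $\tau_g=\zeta$. The minimal polynomial $f_i$ of $\tau_i$ is a \textit{semi-root} of $f=f_g$. For $\mu\in M_i$ we set
\[
\delta_\mu f_i=f_i\sum_{\sigma}\frac{\sigma(x^\mu)}{y-\sigma(\tau_i)},
\]
where the sum is over the conjugates of $\tau_i$. Up to sign, this is the derivative of $f_i$ with respect to the coefficient of $x^\mu$ in $\tau_i$.

Write $\fr a=a+1-\up a\in(0,1]$ and $\one=(1,\dots,1)$. We attach to $\alpha$ the following data:
\begin{gather*}
k_i=(\up{\alpha e_i}-1)-n_{i+1}(\up{\alpha e_{i+1}}-1),\qquad P=f_0^{k_0}\cdots f_{g-1}^{k_{g-1}},\\
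\theta_j=\sum_{i=1}^j\fr{\alpha e_{i-1}}(\lambda_i-\lambda_{i-1}).
\end{gather*}
We denote by $F_k\cD[s]$ the operators of total degree at most $k$ in $s$ and the partial derivatives.

\begin{thmno}\label{thmA}
For every rational number $\alpha\in(0,1]$ and every $k\geq0$,
\[
F_kV^\alpha=F_k\cD[s]\cdot J_\alpha f^s+\sum_{j,\mu}F_{k-1}\cD[s]\cdot\Big(\sum_{i=j}^{g-1}k_i\frac{\delta_\mu f_i}{f_i}+s\,\frac{\delta_\mu f}{f}\Big)Pf^s .
\]
The sum runs over $1\leq j\leq g$ and over those $\mu\in M_j$ for which $\mu+\one$ has positive coordinates and $\mu+\one\geq\theta_j$.
\end{thmno}

Finitely many $\mu$ suffice, since adding $a\in\Z^d_{\geq0}$ to $\mu$ multiplies the generator by $x^a$.

Our main result, Theorem \ref{main}, is the corresponding formula for an arbitrary q.o.\ germ. There $P$ is replaced by an \textit{approximate $\alpha$-th power} of $f$, and there is one family of generators for each edge of the tree of contacts of the roots. The leading coefficients of these generators span an explicit ideal $\cP_\alpha$, see \eqref{eq:polar}. In the irreducible case $\cP_\alpha$ is generated by the products $P\,\delta_\mu f$. Denote by $(\partial f)$ the Jacobian ideal.

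\begin{thmno}\label{thmB}
Let $f$ be a q.o.\ germ in any number of variables, not necessarily irreducible or reduced, and let $\alpha\in(0,1]$ be rational.
\begin{enumerate}
\item[(a)] We have $\tilde I_1(\alpha)=(f,\partial f)\,J_\alpha+\cP_\alpha$, and $\tilde I_k(\alpha)=(\partial f)^{k-1}\,\tilde I_1(\alpha)$ for $k\geq1$.
\item[(b)] If $f$ is reduced, the Hodge filtration of $\cO[1/f]f^{-\alpha}$ is generated at level $1$. For $\alpha=1$ it is generated at level $0$.
\item[(c)] The roots of the Bernstein--Sato polynomial of $f$ lie in $(-2,0)$.
\item[(d)] The square $f^2$ belongs to $(\partial f)$.
\end{enumerate}
\end{thmno}

Parts (b), (c) and (d) were known for reduced plane curves. The general bounds behind them grow with the dimension. If $\tilde\alpha$ is the minimal exponent, these are the level $d+1-\up{\tilde\alpha+\alpha}$ of \cite{MP20b}, the lower bound $\tilde\alpha-d-1$ for the roots \cite{S94}, and the exponent $d+1$ of Brian\c con and Skoda. The generators of $\cP_\alpha$ appear to be new already for curves. Example \ref{ex} shows that they cannot be replaced by the valuative conditions which suffice for weighted homogeneous singularities. We do not determine which numbers in $(-2,0)$ are roots in (c); this depends on the analytic type of $f$.

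\medskip

The proof starts from Saito's direct image theorem, in the form used by Chen and Musta\c t\u a \cite{CM}. It uses the principle of Musta\c t\u a and Popa \cite{MP19} that generators of level $q$ come from the $q$-th cohomology of logarithmic forms (Section \ref{sec:V}). The approximate powers and the main theorem are presented in Section \ref{sec:qo}. In Section \ref{sec:model} we separate the roots of $f$ by a toroidal modification whose fibres are trees of projective lines, so that only $H^0$ and $H^1$ occur. The main step is in Section \ref{sec:proof}. We show that $H^1$ is generated by \v Cech cocycles which are all monomial multiples of $P$, and we lift them by splitting the logarithmic derivative of $Pf^s$ into two parts. Theorems \ref{thmB} and \ref{thmA} are deduced in Sections \ref{sec:ideals} and \ref{sec:semi}.

\section{Basic notions about $V$-filtrations and Hodge ideals}\label{sec:V}

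In this section we fix the conventions and state what we need from the theory of Hodge modules.

\medskip

Let $X$ be a small neighbourhood of $0\in\C^{d+1}$, with coordinates $x_1,\dots,x_d$ and $x_{d+1}=y$. The direct image of $\cO$ by the graph of $f$ is $\boxed{B_f}=\bigoplus_{j\geq0}\cO\,\partial_t^j\delta$. We embed it in $\cO[1/f,s]f^s$ by
\[
\partial_t^j\delta\longmapsto(-1)^j s(s-1)\cdots(s-j+1)f^{s-j}.
\]
Then $s=-\partial_tt$, and $t$ acts by $s\mapsto s+1$ (see \cite[Prop.~2.5]{MP20a}). Let $\boxed{V^\alpha}=V^\alpha B_f$ be the Kashiwara--Malgrange filtration, indexed so that $s+\alpha$ is nilpotent on $V^\alpha/V^{>\alpha}$. Let $\boxed{F_kV^\alpha}$ be its part of degree $\leq k$ in $s$. One has $f^s\in V^{>0}$, and $t\colon F_kV^\alpha\to F_kV^{\alpha+1}$ is bijective for $\alpha>0$ \cite[\S3.2]{S88}. From now on $\alpha\in(0,1]$ is rational.

The ideal $\boxed{\tilde I_k(\alpha)}$ consists of the $h\in\cO$ such that $hf^{s-k}$ is the coefficient of $s^k$ in an element of $F_kV^\alpha$. If $f$ is reduced, the Hodge ideal $\boxed{I_k(\alpha)}$ of the divisor $\alpha\dv f$ satisfies
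\begin{equation}\label{eq:ev}
I_k(\alpha)f^{-\alpha-k}=F_k\big(\cO[1/f]f^{-\alpha}\big)=(F_kV^\alpha)|_{s=-\alpha},
\end{equation}
by \cite[Th.~A$'$]{MP20a}; see also \cite[\S2.4]{JKSY}.

\medskip

Let $W$ be a complex manifold of pure dimension $e$, and let $\pi\colon W\to X$ be a projective morphism which is finite over $\{f\neq0\}$. Assume that $f_W=f\circ\pi$ defines a divisor, with support $E$. Let $B$ be a reduced divisor without common components with $E$, such that $E+B$ has simple normal crossings. We consider the complex $\boxed{K^\bullet_{W,B}}$ of right $\pi^{-1}\cD_X[s]$-modules with terms
\[
K^p_{W,B}=\Omega^p_W(\log(E+B))\big(-\up{\alpha\dv f_W}-B\big)[s]f_W^s\otimes_{\pi^{-1}\cO_X}\pi^{-1}\cD_X
\]
and differential
\begin{equation}\label{eq:nabla}
\nabla(\eta\otimes Q)=d\eta\otimes Q+\sum_{j=1}^{d+1}(dx_j\wedge\eta)\otimes\partial_jQ .
\end{equation}
Here $d(f_W^s)=sf_W^s\,df_W/f_W$. The subcomplex $F_kK^\bullet_{W,B}$ is spanned in degree $p$ by the $\eta\otimes Q$ with $\deg_s\eta+\operatorname{ord}Q\leq k+p-e$.

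Suppose that $e=d+1$ and that $\pi$ is surjective. Over the dense open set where $\pi$ is unramified and $f\neq0$, the complex is a resolution of $\omega_W[s]f_W^s$, by means of $\eta\otimes Q\mapsto\eta\cdot Q$. A class in $R^e\pi_*K^\bullet_{W,B}$ therefore restricts there to a form of top degree. The sum of this form over the sheets is the \textit{trace} of the class.

\begin{proposition}\label{prop:saito}
We have $R^j\pi_*F_kK^\bullet_{W,B}=0$ for $j>e$. If $e=d+1$ and $\pi$ is surjective, then the trace maps $R^e\pi_*F_kK^\bullet_{W,B}$ onto $\omega_X\otimes F_kV^\alpha$.
\end{proposition}

\begin{proof}
Assume first that $B=0$. Near a point of $E$ write $f_W=z_1^{N_1}\cdots z_r^{N_r}$ in local coordinates. Saito's description of the normal crossing case (see \cite[\S3]{S90} and \cite[\S4]{CM}) reads
\[
F_kV^\alpha B_{f_W}=F_k\cD_W[s]\cdot\prod_{j\leq r}z_j^{\up{\alpha N_j}-1}f_W^s .
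\]
Form the complex above with $\cD_W$ in place of $\pi^{-1}\cD_X$. Its associated graded complex is the Koszul complex of the symbols $z_j\xi_j+N_js$, for $j\leq r$, and $\xi_j$, for $j>r$. Together with $f_W$ they form a regular sequence. So the complex is a strict resolution of its last cohomology, and this has no $f_W$-torsion. The last cohomology maps onto $\omega_W\otimes V^\alpha B_{f_W}$ at each level $F_k$, and isomorphically outside $E$. Hence the complex is a filtered resolution of $\omega_W\otimes V^\alpha B_{f_W}$ (compare \cite[Th.~4.1]{CM}).

By \cite[Prop.~3.3.17 and Th.~5.3.1]{S88}, the direct image of $B_{f_W}$ by a projective morphism is strict for the pair $(F,V)$, and $V$ induces the Kashiwara--Malgrange filtration on its cohomology. Thus $R^j\pi_*F_kK^\bullet_{W,0}$ is a step of the Hodge filtration on $V^\alpha$ of the graph embedding of $\mathcal H^{j-e}\pi_+\omega_W$. For $j\neq e$ this module is supported on $\{f=0\}$, so its $V^\alpha$ vanishes. If $e=d+1$ and $\pi$ is surjective, the trace $\mathcal H^0\pi_+\omega_W\to\omega_X$ is a surjection of filtered modules, split by the pull-back of forms divided by $\deg\pi$. This proves both assertions for $B=0$.

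In general write $B=B'+G$ with $G$ irreducible. Restriction of forms to $G$ gives an exact sequence
\[
0\to F_kK^\bullet_{W,B}\to F_kK^\bullet_{W,B'}\to F_{k-1}K^\bullet_{G,B'|_G}\to0 .
\]
We use induction on $e$ and on the number of components of $B$. The last complex has no direct images in degrees $\geq e$. So the vanishing passes from $B'$ to $B$, and the first map is surjective on $R^e\pi_*$.
\end{proof}

\section{Quasi-ordinary germs and their approximate powers}\label{sec:qo}

In this section we introduce the objects which appear in the formula, and we state the main theorem.

\medskip

Put $x=(x_1,\dots,x_d)$ and order $\Q^d$ coordinatewise. A \textit{Puiseux series} is an element of $\C\{x^{1/N}\}$ for some $N$. By the Abhyankar--Jung theorem \cite{A}, a q.o.\ hypersurface has an equation of the form
\begin{equation}\label{eq:f}
f=x^{m}\prod_{\zeta\in Z}(y-\zeta)^{m_\zeta}\in\cO,\qquad m\in\Z^d_{\geq0},\quad m_\zeta\geq1 .
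\end{equation}
Here $Z$ is a non-empty finite set of Puiseux series vanishing at $0$, and
\[
\zeta-\zeta'=x^{\lambda(\zeta,\zeta')}\cdot\text{unit}\qquad\text{for }\zeta\neq\zeta'\text{ in }Z .
\]
We allow any $m$ and any multiplicities $m_\zeta$, and we call \eqref{eq:f} a \textit{q.o.\ germ}. Nothing is lost by omitting a unit factor $U$, since $hf^s\mapsto h(Uf)^s$ identifies the filtrations of $f$ and $Uf$.

\subsection{The tree of clusters}

For three distinct roots, two of the three exponents $\lambda$ are equal and the third is greater than or equal to them (see \cite{L}). Put $\lambda(\zeta,\zeta)=\infty$. The sets $\{\zeta'\in Z\mid\lambda(\zeta,\zeta')\geq\gamma\}$, for $\zeta\in Z$ and $\gamma\in\Q^d$, are then pairwise nested or disjoint. Borrowing a term of \cite{DDMM}, we call them \textit{clusters}. They form the usual tree of contacts of the roots.

A cluster $v$ with at least two elements is a \textit{node}. Its \textit{children} are its maximal proper subclusters, and $\boxed{r_v}$ is their number. Its \textit{depth} $\boxed{\lambda_v}$ is the value of $\lambda(\zeta,\zeta')$ for $\zeta$ and $\zeta'$ in different children. We add a formal element $o$ above $Z$, with $\lambda_o=0$. A \textit{vertex} is a node or $o$. Each cluster $C$ has a parent $\boxed{C^+}$, and $\lambda_v>\lambda_{v^+}$ for every node $v$. We write $A\vee A'$ for the smallest element of the tree containing $A$ and $A'$, and we put $\boxed{m_C}=\sum_{\zeta\in C}m_\zeta$.

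Choose $\zeta_v\in v$ for each node $v$, and put $\zeta_o=0$. For a vertex $v$ we set
\[
\boxed{u_v}=(y-\zeta_v)/x^{\lambda_v},\qquad \boxed{\fa_v}=(y-\zeta_v,\,x^{\lambda_v}).
\]
Given a function $h$, express it in the variables $(x,u_v)$ and let $\boxed{\nu_v(h)}\in\Q^d$ be the vector of its orders in $x_1,\dots,x_d$. Each coordinate of $\nu_v$ is a valuation. For irreducible $f$ these are among the quasi-monomial valuations of \cite{GR}.

\subsection{Approximate powers}

Recall that $\fr a=a+1-\up a$. For a node $v$ put
\[
\boxed{\kappa_v}=(\up{\alpha m_v}-1)-\sum_{C^+=v}(\up{\alpha m_C}-1)=\sum_{C^+=v}\fr{\alpha m_C}-\fr{\alpha m_v}.
\]
The two expressions show that $\kappa_v$ is an integer with $0\leq\kappa_v\leq r_v-1$.

\begin{definition}\label{def:P}
An \textit{approximate $\alpha$-th power} of $f$ is a polynomial
\[
\boxed{P}=\prod_{\zeta\in Z}(y-\zeta)^{\up{\alpha m_\zeta}-1}\prod_{v\text{ node}}Q_v ,
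\]
where $\boxed{Q_v}$ is a product of $\kappa_v$ factors $y-z$, not necessarily distinct. Each such $z$ is a Puiseux series with $z-\zeta=x^{\lambda_v}\cdot\text{unit}$ for all $\zeta\in v$.
\end{definition}

For instance, one can take $Q_v=(y-\zeta_v-cx^{\lambda_v})^{\kappa_v}$ with $c\in\C$ general. We fix one such $P$. It need not be invariant under conjugation.

By a \textit{root} we now mean a root of $Pf$ as a polynomial in $y$. The root $\zeta\in Z$ is \textit{attached} to $\{\zeta\}$, and the roots of $Q_v$ are attached to $v$. A root \textit{lies in} a cluster $C$ if it is attached to a cluster $A\subseteq C$. Let $P_C$ and $f_C$ be the monic factors of $P$ and $f$ formed with the roots lying in $C$. The numbers $\kappa_v$ are chosen so that
\begin{equation}\label{eq:deg}
\deg f_C=m_C,\qquad\deg P_C=\up{\alpha m_C}-1\qquad\text{for every cluster }C .
\end{equation}

\begin{notation}
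We put $\boxed{w}=Pf^s$ and
\[
\boxed{w_C}=\Big(\frac{\partial_yP_C}{P_C}+s\,\frac{\partial_yf_C}{f_C}\Big)\,w .
\]
The vectors $\boxed{\theta_v}\in\Q^d$ are defined by
\[
\theta_o=\alpha m,\qquad\theta_v=\theta_{v^+}+\fr{\alpha m_v}(\lambda_v-\lambda_{v^+}).
\]
We write $\boxed{\gamma\succeq\theta}$ if $\gamma\geq\theta$ and all the coordinates of $\gamma$ are positive. If $h$ involves fractional powers of $x$, then $\boxed{[h]}$ is the average of its conjugates under the substitutions of $x_i^{1/N}$ by its multiples by $N$-th roots of unity. These substitutions fix $y$, $s$ and $f^s$. For a series, $[h]$ is the sum of the terms with integral exponents.
\end{notation}

\begin{theorem}\label{main}
Let $f$ be a q.o.\ germ, let $\alpha\in(0,1]$ be rational, and let $P$ be an approximate $\alpha$-th power of $f$. Then, for every $k\geq0$,
\begin{equation}\label{eq:main}
F_kV^\alpha=F_k\cD[s]\cdot J_\alpha f^s+\sum_{C\neq Z}\ \sum_{\gamma\succeq\theta_{C^+}}F_{k-1}\cD[s]\cdot[x^{\gamma-\one}w_C].
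\end{equation}
The children $C$ of the nodes $v$ with $\kappa_v=r_v-1$ may be omitted. The ideal $J_\alpha$ is generated by the elements $[x^{\gamma-\one}P]$ with $\gamma\succeq\theta_o$, together with
\[
\big[x^{\gamma-\one+(\kappa_v-1-j)\lambda_v}(y-\zeta_v)^jP/Q_v\big],\qquad v\text{ a node},\quad0\leq j<\kappa_v,\quad\gamma\succeq\theta_v .
\]
\end{theorem}

Here $\gamma$ runs over $\Q^d$. If all the roots lie in $\C\{x^{1/N}\}$, the brackets vanish unless $\gamma\in\frac1N\Z^d$. So only finitely many $\gamma$ are needed.

\begin{lemma}\label{lem:comb}
Let $u$ and $v$ be vertices, and let $z$ and $z'$ be roots attached to clusters $A$ and $A'$.
\begin{enumerate}
\item[(a)] We have $\nu_u(y-z)=\lambda_{u\vee A}$. If $A\neq A'$, then $z-z'=x^{\lambda_{A\vee A'}}\cdot\text{unit}$.
\item[(b)] We have $\theta_u=\alpha\nu_u(f)-\nu_u(P)$. For $\beta\in\Q^d$, the conditions $\beta\succeq\alpha\nu_u(f)$ and $\beta-\nu_u(P)\succeq\theta_u$ are equivalent.
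\item[(c)] If $\gamma\succeq\theta_v$, then $\gamma+\lambda_u-\lambda_{u\vee v}\succeq\theta_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\zeta\in A$, the difference $z-\zeta$ is zero if $A$ is a singleton, and is $x^{\lambda_A}$ times a unit otherwise. Since depths increase strictly, $z-\zeta=x^{\lambda_{A\vee\{\zeta\}}}\cdot\text{unit}$ for $\zeta\in Z\setminus A$. The first formula follows by writing $y-z=x^{\lambda_u}u_u-(z-\zeta_u)$. For the second we may assume $A\not\subseteq A'$, and we compare $z$ and $z'$ with an element of $A'$.

(b) By (a), the difference $\nu_v(y-z)-\nu_{v^+}(y-z)$ equals $\lambda_v-\lambda_{v^+}$ if $z$ lies in the node $v$, and is zero otherwise. Now use \eqref{eq:deg}, $\nu_o(f)=m$ and $\nu_o(P)=0$. This computation also shows that $\theta_u$ and $\nu_u(f)$ vanish in the same coordinates, and that $\nu_u(P)$ vanishes in these coordinates too. The equivalence follows.

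(c) Since $0<\fr a\leq1$, we have $0\leq\theta_u-\theta_{u'}\leq\lambda_u-\lambda_{u'}$ for $u\subseteq u'$. Hence $\theta_u\leq\theta_{u\vee v}+\lambda_u-\lambda_{u\vee v}\leq\gamma+\lambda_u-\lambda_{u\vee v}$. The last vector is $\geq\gamma$, so its coordinates are positive.
\end{proof}

\begin{remark}
In the embedding given by $x$ and the functions $y-z$, the element $w$ becomes a monomial. By Lemma \ref{lem:comb}(a), the edge from $C^+$ to $C$ tropicalizes in the direction of the indicator vector of the roots lying in $C$. The element $w_C$ is the derivative of the monomial $w$ along this same vector.
\end{remark}

\section{A toroidal model with one-dimensional fibres}\label{sec:model}

In this section we apply Proposition \ref{prop:saito} to a model on which the roots of $f$ are separated. It is a variant, after a Kummer covering, of the toroidal modification of \cite{GP}.

\medskip

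Choose $N$ such that all the roots lie in $\boxed{S}=\C\{x^{1/N}\}$ and all the $\theta_v$ lie in $\frac1N\Z^d$. Let $\boxed{\gamma_v}$ be the least element of $\frac1N\Z^d$ with $\gamma_v\succeq\theta_v$. It is obtained by replacing the zero coordinates of $\theta_v$ with $1/N$. Since $\theta_v>\theta_{v^+}$, we may take $N$ so divisible that
\begin{equation}\label{eq:N}
\gamma_v\geq\gamma_{v^+}\quad\text{and}\quad\gamma_v\neq\gamma_{v^+}\qquad\text{for every node }v .
\end{equation}
Let $X'\to X$ be the covering with coordinates $(x^{1/N},y)$. Its local ring is $\boxed{\cO'}=S\{y\}$, with maximal ideal $\fm$.

Let $\boxed{Y}\to X'$ be obtained by blowing up the ideals $\fa_v$ of the nodes, parents before children. When the turn of $v$ comes, $\fa_v$ fails to be principal at exactly one point of the fibre over $0$. This is a smooth point, with coordinates $x^{1/N}$ and $a=(y-\zeta_v)/x^{\lambda_{v^+}}$. There we blow up the ideal $(a,x^{\lambda_v-\lambda_{v^+}})$. One chart is smooth, with coordinates $(x^{1/N},u_v)$. The other is
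\begin{equation}\label{eq:node}
ab=x^{\lambda_v-\lambda_{v^+}},\qquad b=1/u_v .
\end{equation}

It follows that the fibre $\boxed{T}$ of $Y\to X$ over $0$ is a tree of projective lines $T_v$, one for each node, with coordinate $u_v$. (If there is no node, $T$ is a point.) We denote by $T_o$ the strict transform of the $y$-axis. Each child $C$ of $v$ determines a point $c_C\in T_v$, the value at $0$ of $(\zeta-\zeta_v)/x^{\lambda_v}$ for $\zeta\in C$. These points are distinct. If $C$ is a node, then $c_C$ is the point $u_C=\infty$ of $T_C$. If $C=\{\zeta\}$, then $c_C$ is the only point at which the strict transform $Y_\zeta$ of $\{y=\zeta\}$ meets $T$. We denote by $\boxed{T_v^\circ}$ the complement in $T_v$ of $\infty$ and of the points $c_C$.

The charts show that $Y$, with the boundary $\partial Y=\{x_1\cdots x_df=0\}$, is a toroidal embedding without self-intersection. The components of $\partial Y$ through a point $p\in T$ are the $Y_\zeta$ containing $p$, and the divisors given by the coordinates of $\nu_u$ for the vertices $u$ with $p\in T_u$.

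Let $\boxed{\Omega^p}$ be the locally free sheaf of logarithmic $p$-forms on $Y$. Let $\boxed{\omega}$ be the quotient of $\Omega^1$ by the forms $dx_i/x_i$. This invertible sheaf is generated by $du_v=dy/x^{\lambda_v}$ along $T_v^\circ$, by $dy/(y-\zeta)$ at the point $T\cap Y_\zeta$, and by $da/a$ at the origin of the chart \eqref{eq:node}. Writing $dx/x$ for the exterior product of the $dx_i/x_i$, we have $\Omega^{d+1}\cong\omega$ and an exact sequence
\begin{equation}\label{eq:forms}
0\to\cO_Y\,\tfrac{dx}x\to\Omega^d\to\omega^{\oplus d}\to0 .
\end{equation}

\begin{definition}
The ideal sheaf $\boxed{L}\subset\cO_Y$ consists of the functions whose order along each component $G$ of $\partial Y$ is positive and at least $\alpha\operatorname{ord}_Gf$.
\end{definition}

Since $Y$ is normal, Lemma \ref{lem:comb}(b) gives the following criterion.

\begin{lemma}\label{lem:crit}
Let $h$ be meromorphic near $p\in T$ and holomorphic outside $\partial Y$. Let $u$ run over the vertices with $p\in T_u$, and $\zeta$ over the elements of $Z$ with $p\in Y_\zeta$.
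\begin{enumerate}
\item[(a)] $h\in L_p$ if and only if $\nu_u(h/P)\geq\gamma_u$ and $\operatorname{ord}_{Y_\zeta}h\geq\up{\alpha m_\zeta}$.
\item[(b)] $h\,dy\in(\omega\otimes L)_p$ if and only if $\nu_u(h/P)+\lambda_u\geq\gamma_u$ and $\operatorname{ord}_{Y_\zeta}h\geq\up{\alpha m_\zeta}-1$.
\end{enumerate}
\end{lemma}

For a sheaf or a complex on $Y$, we write $H^q$ for the stalk at $0$ of its $q$-th direct image on $X$. This is the cohomology of its topological restriction to $T$. Since $\dim T\leq1$, a coherent sheaf has $H^q=0$ for $q\geq2$. In particular $H^1$ is right exact on coherent sheaves.

Let $\boxed{K^\bullet}$ be the complex on $Y$ with terms $(\Omega^p\otimes L)[s]f^s\otimes_{\cO_X}\cD_X$. Its differential and its filtration are defined as in Section \ref{sec:V}, with $e=d+1$.

\begin{proposition}\label{prop:Y}
The trace maps $H^{d+1}(F_kK^\bullet)$ onto $\omega_X\otimes F_kV^\alpha$. Moreover, $H^1(\omega\otimes L)=0$.
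\end{proposition}

\begin{proof}
Let $\rho\colon W\to Y$ be a projective toroidal resolution which does not subdivide the regular cones \cite{KKMS}. The map $W\to X'$ is an isomorphism over $\{f\neq0\}$. Write the boundary of $W$ as $E+B$, where $E$ is the support of $\dv f_W$. Then Proposition \ref{prop:saito} applies. For $0<\epsilon'\ll\epsilon\ll1$ we have
\[
L_W:=\cO_W\big(-\up{\alpha\dv f_W}-B\big)=\cO_W\big(\lfloor-(\alpha-\epsilon)\dv f_W-\epsilon'\dv(x_1\cdots x_d)\rfloor\big).
\]
In each toric chart of $Y$, the divisor being rounded is invariant and $\Q$-principal, hence nef. The vanishing theorem of Demazure \cite[Th.~9.3.5]{CLS} gives $R^q\rho_*L_W=0$ for $q>0$.

If $\alpha=a/b$, both $L$ and $L_W$ consist of the functions $h$ which vanish on the boundary and for which $h^b/f^a$ is holomorphic. Hence $\rho_*L_W=L$. Also $\rho^*\Omega^p=\Omega^p_W(\log(E+B))$. By the projection formula, $R\rho_*F_kK^\bullet_{W,B}=F_kK^\bullet$. This proves the first assertion. Finally, $F_0K^\bullet$ is the sheaf $\omega\otimes L$ placed in degree $d+1$, so the second assertion is the vanishing of $H^{d+2}(F_0K^\bullet)$.
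\end{proof}

\section{Generators of the $V$-filtration}\label{sec:proof}

In this section we compute $H^0(\omega\otimes L)$ and $H^1(L)$, and then we prove Theorem \ref{main}. All the exponents $\gamma$ are taken in $\frac1N\Z^d$.

\begin{lemma}\label{lem:H0}
We have $H^0(\omega\otimes L)=I\,dy$, where
\[
I=x^{\gamma_o}P\,\cO'+\sum_{\kappa_v\geq1}x^{\gamma_v}(P/Q_v)\,\fa_v^{\kappa_v-1}\cO' .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:crit}, the sections are the forms $h\,dy$ where $h\in\cO'$ is divisible by each $(y-\zeta)^{\up{\alpha m_\zeta}-1}$ and satisfies
\begin{equation}\label{eq:star}
\nu_u(h/P)+\lambda_u\geq\gamma_u\qquad\text{for every vertex }u .
\end{equation}
Let $h$ belong to the summand of $I$ indexed by the vertex $v$. Lemma \ref{lem:comb}(a) gives $\nu_u(h/P)\geq\gamma_v-\lambda_{u\vee v}$, so \eqref{eq:star} follows from Lemma \ref{lem:comb}(c).

Conversely, let $h\,dy$ be a section, and let $v$ be a node with $\kappa_v\geq1$. In the variable $u_v$ write
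\[
P=x^{\nu_v(P)}\,\bar Q\,R,\qquad h=x^{\gamma_v-\lambda_v+\nu_v(P)}H,\qquad\text{where }\bar Q=Q_v/x^{\kappa_v\lambda_v}.
\]
The polynomial $\bar Q\in S[u_v]$ is monic of degree $\kappa_v$. By Lemma \ref{lem:comb}(a), the values of $R\in S[u_v]$ at the roots of $\bar Q$ are units of $S$. By \eqref{eq:star}, $H$ is holomorphic. Let $H_1\in S[u_v]$ be the polynomial of degree $<\kappa_v$ congruent to $H/R$ modulo $\bar Q$. Then
\[
h_v=x^{\gamma_v}(P/Q_v)\cdot x^{(\kappa_v-1)\lambda_v}H_1
\]
belongs to $I$, and $Q_v$ divides $h-h_v$ for general $x$. For such $x$ the factors of $P$ in Definition \ref{def:P} are pairwise coprime. So $P$ divides $h-\sum_vh_v$ for general $x$, and hence in $\cO'$, by Weierstrass division. The quotient is divisible by $x^{\gamma_o}$, by \eqref{eq:star} for $u=o$.
\end{proof}

Let $C\neq Z$ be a cluster, with parent $v$. Its \textit{branch} is the union of the point $c_C$ and of the lines $T_u$ with $u\subseteq C$. Let $\boxed{U_C}$ be the union of this branch and $T_v^\circ$, and let $\boxed{U_C'}$ be the complement of the branch in $T$. These two open sets cover $T$, and their intersection is $T_v^\circ$. For $\gamma\geq\gamma_v$, the function $x^\gamma P$ is a section of $L$ on $T_v^\circ$. As a \v Cech cocycle it defines a class $\boxed{\varepsilon_{C,\gamma}}\in H^1(L)$.

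\begin{proposition}\label{prop:H1}
The classes $\varepsilon_{C,\gamma_v}$, for $C^+=v$ and $\kappa_v<r_v-1$, generate the $\cO'$-module $H^1(L)$.
\end{proposition}

\begin{proof}
Put $\beta_v=\gamma_v+\nu_v(P)$, so that $L=x^{\beta_v}\cO_Y$ along $T_v^\circ$. For a local section $h$ of $L$, let $\operatorname{res}_vh$ be the meromorphic function on $T_v$ induced by $h/x^{\beta_v}$. Number the nodes $v_1,\dots,v_l$, parents before children. Let $L_j\subset L$ be the common kernel of the maps $\operatorname{res}_{v_i}$ with $i<j$.

The sheaf $L_{l+1}$ contains $\fm L$ and agrees with it outside finitely many points of $T$. By right exactness, the image of $H^1(L_{l+1})$ in $H^1(L)$ is $\fm H^1(L)$. Fix $v=v_j$. Since $L_j=L$ along $T_v^\circ$, the cocycles $\varepsilon_{C,\gamma_v}$ with $C^+=v$ define classes in $H^1(L_j)$. By Nakayama's lemma it is enough to show that their images span $H^1(L_j/L_{j+1})$, and that this space is zero if $\kappa_v=r_v-1$.

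We identify $L_j/L_{j+1}$ with $\operatorname{res}_v(L_j)$.

\smallskip\noindent\textit{Claim}: the sheaf $\operatorname{res}_v(L_j)$ contains
\[
\cL_v=\cO_{T_v}\Big((\up{\alpha m_v}-1)\,\infty-\sum_{C^+=v}\up{\alpha m_C}\,c_C\Big).
\]
The two sheaves agree on $T_v^\circ$. At each remaining point we lift a local generator of $\cL_v$, using Lemma \ref{lem:crit}(a).

At $c_C$ take $h=x^{\beta_v}\big((y-\zeta)/x^{\lambda_v}\big)^{\up{\alpha m_C}}$ with $\zeta\in C$. If $C=\{\zeta\}$, this is clearly a section of $L$. If $C$ is a node, then \eqref{eq:deg} gives $\nu_C(h/P)=\gamma_v+\lambda_C-\lambda_v$, which is $\geq\gamma_C$ by Lemma \ref{lem:comb}(c). In both cases $h\in L_j$, since no earlier line passes through $c_C$.

At $\infty$ take $h=x^{\beta_v}u_v^{\up{\alpha m_v}-1}$. It is holomorphic outside $\partial Y$, and \eqref{eq:deg} gives $\nu_{v^+}(h/P)=\gamma_v$. By \eqref{eq:N}, $h$ is a section of $L$, and $\operatorname{res}_{v^+}h=0$ if $v^+$ is a node. So $h\in L_j$, and the claim is proved.

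\smallskip

The quotient of the two sheaves in the claim has finite support. Hence $H^1(\cL_v)$ maps onto $H^1(L_j/L_{j+1})$. The degree of $\cL_v$ is $\kappa_v-r_v$, so $H^1(\cL_v)=0$ if $\kappa_v=r_v-1$. In general, consider the sequence
\[
0\to\cL_v\to\cL_v\Big(\sum_{C^+=v}c_C\Big)\to\bigoplus_{C^+=v}\C\to0 .
\]
The middle term has degree $\kappa_v\geq0$, so the connecting map $\bigoplus\C\to H^1(\cL_v)$ is onto. The polynomial $\operatorname{res}_v(x^{\gamma_v}P)$ has degree $\up{\alpha m_v}-1$ and vanishes at $c_C$ to order exactly $\up{\alpha m_C}-1$. It is therefore a section of the middle term which generates it at every $c_C$. So the connecting map sends a generator of the summand indexed by $C$ to the class of the cocycle $\operatorname{res}_v(x^{\gamma_v}P)$ for the cover $\{U_C,U_C'\}$. This is the image of $\varepsilon_{C,\gamma_v}$.
\end{proof}

The sheaves $\cL_v$ are the line bundles attached to rank one local systems on a punctured line, as in Deligne and Mostow \cite{DM}. The role of \eqref{eq:deg} is that the same polynomial $P$ serves for all of them.

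\begin{proposition}\label{prop:lift}
Let $C\neq Z$, $v=C^+$ and $\gamma\geq\gamma_v$. There is a \v Cech cocycle of total degree $d+1$ of $F_1K^\bullet$, for the cover $\{U_C,U_C'\}$, whose component on $T_v^\circ$ is $x^\gamma w\frac{dx}x\otimes1$. Its trace is $[x^{\gamma-\one}w_C]\,dy\wedge dx$, up to a nonzero constant.
\end{proposition}

\begin{proof}
Let $z$ be a root, attached to $A$. We first show that $x^\gamma P\,dy/(y-z)$ is a section of $\omega\otimes L$
\begin{itemize}
\item on $U_C$, if $z$ does not lie in $C$;
\item on $U'_C$, if $z$ lies in $C$.
\end{itemize}
If $z\notin Z$, then $P/(y-z)$ is a polynomial with the same orders as $P$ along the $Y_\zeta$. If $z\in Z$, then $Y_z$ does not meet the open set in question. So only the conditions at the vertices in Lemma \ref{lem:crit}(b) need to be checked. In the first case the relevant vertices are $u=v$ and the $u\subseteq C$; then $u\vee A\supseteq v=u\vee v$. In the second case they are the $u\not\subseteq C$; then $u\vee A=u\vee v$. In both cases $\nu_u(y-z)\leq\lambda_{u\vee v}$, and Lemma \ref{lem:comb}(c) gives
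\[
\gamma-\nu_u(y-z)+\lambda_u\geq\gamma_u ,
\]
as required. Multiplying by $y-z$, we see that $x^\gamma P\,dy$ is a section on both open sets.

Put $\vol=dy\wedge\frac{dx}x$. The element $w_C$ is a linear combination of the $w/(y-z)$ with $z$ lying in $C$, and $\partial_yw-w_C$ is a combination of the other ones. The coefficients have degree at most one in $s$. Hence
\begin{align*}
c&=x^\gamma(\partial_yw-w_C)\,\vol\otimes1+x^\gamma w\,\vol\otimes\partial_y &&\text{on }U_C,\\
c'&=-x^\gamma w_C\,\vol\otimes1 &&\text{on }U_C'
\end{align*}
are sections of $F_1K^{d+1}$. By \eqref{eq:nabla}, on $T_v^\circ$ we have
\[
c-c'=\nabla\big(x^\gamma w\tfrac{dx}x\otimes1\big).
\]
These three sections form the cocycle. The map $\eta\otimes Q\mapsto\eta\cdot Q$ sends both $c$ and $c'$ to $-x^\gamma w_C\,\vol$. The sum of this form over the sheets is $-N^d[x^{\gamma-\one}w_C]\,dy\wedge dx$.
\end{proof}

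\begin{proof}[Proof of Theorem \ref{main}]
Consider the spectral sequence
\[
E_1^{p,q}=H^q(\Omega^p\otimes L)\otimes_\cO F_{k+p-d-1}\cD[s]\ \Longrightarrow\ H^{p+q}(F_kK^\bullet).
\]
Only the rows $q=0$ and $q=1$ are nonzero. We obtain exact sequences
\begin{equation}\label{eq:edge}
H^0(\Omega^{d+1}\otimes L)\otimes F_k\cD[s]\to H^{d+1}(F_kK^\bullet)\to\frac{H^1(\Omega^d\otimes L)\otimes F_{k-1}\cD[s]}{d_1E_1^{d-1,1}},
\end{equation}
which are compatible with the right action of $\cD[s]$ as $k$ varies.

Since $H^1(\omega\otimes L)=0$, the sequence \eqref{eq:forms} shows that $H^1(L)$ maps onto $H^1(\Omega^d\otimes L)$. The ring $\cO'$ is generated over $\cO$ by monomials in $x^{1/N}$. So, by Proposition \ref{prop:H1}, the $\cO$-module $H^1(\Omega^d\otimes L)$ is generated by the classes $\varepsilon_{C,\gamma}\frac{dx}x$ with $C^+=v$, $\kappa_v<r_v-1$ and $\gamma\geq\gamma_v$. By Proposition \ref{prop:lift} these classes lift to $H^{d+1}(F_1K^\bullet)$.

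It follows from \eqref{eq:edge} that $H^{d+1}(F_kK^\bullet)$ is generated by $H^0(\Omega^{d+1}\otimes L)$ over $F_k\cD[s]$ and by these lifts over $F_{k-1}\cD[s]$. We take traces and apply Proposition \ref{prop:Y}. For $k=0$, Lemma \ref{lem:H0} gives the stated generators of $J_\alpha$. For general $k$ we get \eqref{eq:main}, with the nodes such that $\kappa_v=r_v-1$ omitted, because the passage from right to left modules preserves the order of operators. The omitted generators also belong to $F_1V^\alpha$, by Propositions \ref{prop:lift} and \ref{prop:Y}.
\end{proof}

\section{Higher multiplier ideals, Hodge ideals and the Bernstein--Sato polynomial}\label{sec:ideals}

In this section we prove Theorem \ref{thmB}. We begin by showing that the operator $s$ is not needed beyond the first level.

\begin{proposition}\label{prop:nos}
For $k\geq1$ we have $F_kV^\alpha=F_{k-1}\cD\cdot F_1V^\alpha$.
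\end{proposition}

\begin{proof}
At each point of $T$, the function $f$ is a unit times a non-invertible monomial of the toric chart. So $df/f$ is a nowhere vanishing section of $\Omega^1$ near $T$, and the complex $(\Omega^\bullet,\frac{df}f\wedge)$ is exact. Let $\mathcal Z^p\subset\Omega^p$ be its sheaves of cycles. The sheaves $(\mathcal Z^p\otimes L)f^s\otimes\cD_X$ form a subcomplex $K_0^\bullet\subset K^\bullet$.

Filter $F_kK^\bullet$ by $\deg_s-p$. The differential of the associated graded complex is $s\frac{df}f\wedge$, and its cohomology is $F_kK_0^\bullet$. Hence $F_kK_0^\bullet\to F_kK^\bullet$ is a quasi-isomorphism.

Now use the sequence \eqref{eq:edge} for $K_0^\bullet$, with $\cD$ in place of $\cD[s]$. Every class in $H^1(\mathcal Z^d\otimes L)$ lifts to $H^{d+1}(F_1K_0^\bullet)$, because $\mathcal Z^{d+1}=\Omega^{d+1}$ and $H^1(\Omega^{d+1}\otimes L)=0$. Thus $H^{d+1}(F_kK_0^\bullet)$ is generated by $H^{d+1}(F_1K_0^\bullet)$ over $F_{k-1}\cD$. We conclude by Proposition \ref{prop:Y}.
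\end{proof}

The coefficient of $s$ in $[x^{\gamma-\one}w_C]$ is $f^{s-1}$ times one of the generators of the ideal
\begin{equation}\label{eq:polar}
\boxed{\cP_\alpha}=\Big(\big[x^{\gamma-\one}P\,(f/f_C)\,\partial_yf_C\big]\ \Big|\ C\neq Z,\ \gamma\succeq\theta_{C^+}\Big)\subset\cO .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
(a) If the coefficient of $s^k$ in an element of $F_kV^\alpha$ is $hf^{s-k}$, then applying $\partial_j$ or $s$ gives an element of $F_{k+1}V^\alpha$ in which $h$ is replaced by $h\,\partial_jf$ or $hf$. So the two formulas follow from Theorem \ref{main} and Proposition \ref{prop:nos}.

(b) Evaluate Proposition \ref{prop:nos} at $s=-\alpha$ and use \eqref{eq:ev}. If $\alpha=1$, then $\fr{\alpha m_C}=1$ for every cluster, so $\kappa_v=r_v-1$ for every node. Theorem \ref{main} then gives
\begin{equation}\label{eq:one}
F_kV^1=F_k\cD[s]\cdot J_1f^s .
\end{equation}

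(c) Formula \eqref{eq:one} holds whether or not $f$ is reduced. It shows that $V^1\subset\cD[s]f^s$, so $V^2=tV^1\subset\cD[s]f^{s+1}$. Therefore $\cD[s]f^s/\cD[s]f^{s+1}$ is a subquotient of $V^{>0}/V^2$. The latter is annihilated by a product of factors $s+\beta$ with $0<\beta<2$.

(d) For small $\alpha$ we have $s^2f^s\in F_2V^\alpha$. Hence $f^2\in\tilde I_2(\alpha)\subset(\partial f)$, by (a).
\end{proof}

Evaluating \eqref{eq:main} at $s=-\alpha$ gives the Hodge ideals themselves.

\begin{corollary}\label{cor:hodge}
Let $f$ be a reduced q.o.\ germ. The ideal $I_1(\alpha)$ is generated by the elements $fh$ and $f\partial_jh-\alpha h\,\partial_jf$, for $h\in J_\alpha$, together with
\[
\Big[x^{\gamma-\one}Pf\Big(\frac{\partial_yP_C}{P_C}-\alpha\frac{\partial_yf_C}{f_C}\Big)\Big],\qquad C\neq Z,\quad\gamma\succeq\theta_{C^+}.
\]
For $k\geq1$, the ideal $I_{k+1}(\alpha)$ is generated by the elements $fh$ and $f\partial_jh-(\alpha+k)h\,\partial_jf$, for $h\in I_k(\alpha)$.
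\end{corollary}

\section{The formula in terms of the semi-roots}\label{sec:semi}

In this section $f$ is an irreducible q.o.\ polynomial, and we use the notation of the introduction.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $G$ be the Galois group of $\C\{x^{1/N}\}$ over $\C\{x\}$. Let $G_j\subset G$ be the subgroup which fixes $x^\mu$ for all $\mu\in M_j$. We use three standard facts (see \cite{L,GP}): the stabilizer of $\tau_j$ is $G_j$; the difference $\zeta-\tau_{j-1}$ is $x^{\lambda_j}$ times a unit; and so is $\sigma\zeta-\zeta$ for $\sigma\in G_{j-1}\setminus G_j$.

The clusters are therefore the conjugates of the sets $v_j=G_{j-1}\zeta$, for $1\leq j\leq g+1$. The cluster $v_j$ has $e_{j-1}$ elements. For $j\leq g$ it is a node of depth $\lambda_j$ with $n_j$ children. Thus $\kappa_{v_j}=k_{j-1}$ and $\theta_{v_j}=\theta_j$. We may take $Q_{\sigma v_j}=(y-\sigma\tau_{j-1})^{k_{j-1}}$. The resulting approximate power is $P=f_0^{k_0}\cdots f_{g-1}^{k_{g-1}}$.

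With this choice $\sigma w_C=w_{\sigma C}$, so conjugate clusters give proportional generators in \eqref{eq:main}. It is enough to consider $C=v_{j+1}$, for $1\leq j\leq g$. Putting $k_g=s$, we have
\[
w_C=w\sum_{i=j}^gk_i\sum_{\sigma\in G_j/G_i}\frac1{y-\sigma\tau_i}.
\]
This element is fixed by $G_j$, so $[x^\mu w_C]=0$ unless $\mu\in M_j$. For $\mu\in M_j$, averaging over $G/G_j$ gives
\[
n_1\cdots n_j\,[x^\mu w_C]=w\sum_{i=j}^gk_i\frac{\delta_\mu f_i}{f_i}.
\]
The theorem follows from \eqref{eq:main} with $\gamma=\mu+\one$.
\end{proof}

\begin{example}\label{ex}
The series $\zeta=x^{3/2}+x^{7/4}$ is a root of
\[
f=f_1^2-4x^5y-x^7,\qquad\text{where }f_1=y^2-x^3 .
\]
Here $n_1=n_2=2$, $\theta_1=\frac32\fr{4\alpha}$ and $\theta_2=\theta_1+\frac14\fr{2\alpha}$. Take $\alpha=7/12$. Then $k_0=0$, $k_1=1$, $P=f_1$, $\theta_1=1/2$ and $\theta_2=13/24$. Theorem \ref{main} gives $J_\alpha=(x^2,y)$. Since $k_1=n_2-1$, only $j=1$ is needed in Theorem \ref{thmA}, with $\mu=-1/2$ and $\mu=0$. The exponent $\mu=0$ gives $\partial_y(f_1f^s)$, which lies in $F_1\cD\cdot J_\alpha f^s$. For $\mu=-1/2$ we compute
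\[
\delta_\mu f_1=2x,\qquad\delta_\mu f=4(xf_1+x^3y).
\]
Put $h=f_1(xf_1+x^3y)$. Then $V^{7/12}$ is generated, as a filtered $\cD[s]$-module, by
\[
x^2f^s,\qquad yf^s,\qquad xf^s+2s\,hf^{s-1}.
\]
In particular $\tilde I_1(7/12)=(f,\partial f)(x^2,y)+(h)$. The additional generator of the Hodge ideal $I_1(7/12)$ is $xf-\frac76h$.

For a weighted homogeneous isolated singularity, the generators at each level are the derivatives of those of the previous level, and the functions of sufficiently large weight \cite{S09,Z}. The analogous rule fails here. The last exceptional divisor of the minimal embedded resolution has log-discrepancy $11$, and its valuation $\nu$ takes the values $4,6,13,26$ on $x,y,f_1,f$. The weight condition $\nu+11\geq(1+\alpha)\nu(f)$ reads $\nu\geq31$. Modulo the functions which satisfy it, the ideal $(f,\partial f)(x^2,y)$ is spanned by
\[
yf_y,\qquad x^2f_y,\qquad3x^2f_y+2yf_x,\qquad x^2f_x,\qquad3xyf_y+2x^2f_x\equiv12xf_1^2-52x^6y .
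\]
Their values are $25,27,28,29,30$. On the other hand $h\equiv xf_1^2$. The initial forms of $xf_1^2$ and $x^6y$ are linearly independent, since their quotient is non-constant on the divisor. Hence $h\notin(f,\partial f)J_\alpha+\{\nu\geq31\}$.
\end{example}

\end{document}
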